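\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}

\title{A Short Proof of the Separation in Heavy-Tailed Sampling:\\ Integration by Parts vs.\ Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the separation between Gaussian and stable proximal samplers found by He, Mousavi-Hosseini, Balasubramanian and Erdogdu. On a class of heavy-tailed targets, the Gaussian sampler needs $\mathrm{poly}(1/\varepsilon)$ iterations to reach error $\varepsilon$, while the stable sampler needs only $\mathcal{O}(\log(1/\varepsilon))$. Our lower bound comes from one integration by parts, applied to the two halves of an iteration and to the target. Our upper bound comes from Bessel's inequality and the law of total variance. Neither argument for the samplers follows a heat flow. The proofs also give more: the lower bound needs weaker assumptions and loses no power of the dimension, and the exponent in the upper bound is doubled.
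\end{abstract}

\section{Introduction}

Densities with polynomial tails are common in Bayesian and robust statistics, and they are hard for samplers that move by Gaussian increments. Far from the origin the potential is almost flat, so the chain reaches the tails no faster than a random walk. The proximal sampler of \citet{lee2021} is a natural setting in which to make this precise. Each iteration adds noise to the current point and then resamples the point from its posterior under the target, so the algorithm has no discretization bias.

\citet{he2024} showed that the choice of noise decides the rate. With Gaussian noise, the error on Cauchy-type targets decays at best polynomially (their Theorem~2.2, and Theorem~2.1 for the Langevin diffusion). With stable noise, it decays exponentially under a fractional Poincar\'e inequality (their Theorem~3.1).\footnote{Statement numbers for \citet{he2024} refer to the arXiv version.} These results together form their separation theorem. Both halves are proved by evolving a quantity along a heat flow, classical or fractional, and this is the source of most of the technical work. We therefore ask:
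\begin{center}
\textbf{Q1.} \emph{Can the Gaussian barrier be read directly from a single call to the oracle?}\\[3pt]
\textbf{Q2.} \emph{Can the stable rate be obtained by applying the functional inequality once, to the target alone?}
\end{center}
The answer to both questions is yes.
\begin{itemize}[leftmargin=0.2in]
\item \emph{The Gaussian oracle.} Theorem~\ref{thm:lower} gives the lower bounds for the proximal sampler and the Langevin diffusion. It assumes only a bound on the radial derivative of the potential, and it holds at the same order in total variation and in $\chi^2$-divergence. The original statements need a truncation at small times, which we explain in Remark~\ref{rem:compare}.
\item \emph{The stable oracle.} Theorem~\ref{thm:upper} gives the exponential rate for every $\alpha\in(0,2)$ and every step size, with twice the original exponent.
\end{itemize}
Table~\ref{tab:compare} compares the arguments. We use no lemma of \citet{he2024}. Beyond textbook tools, our only input is the classical formula for the tail of a stable density.

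\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{2.9in}|p{2.1in}|}
\hline
Oracle & \citet{he2024} & This paper\\
\hline
Gaussian & Comparison of the oracle with a heat flow; differential inequality for $\E e^{\kappa V}$ using bounds on $|\nabla V|$ and $\Delta V$; Gamma-function estimates for the tail & One integration by parts; a dilation; Markov's inequality\\
\hline
Stable & Derivative of $\chi^2$ along two fractional heat flows; fractional Poincar\'e inequality for the stable law; a convolution lemma; Gr\"onwall; data processing & Bessel's inequality with Fatou's lemma; total variance; Cauchy--Schwarz\\
\hline
\end{tabular}
\caption{\small\textbf{Ingredients of the two proofs of the separation.}}
\label{tab:compare}
\end{table}

\noindent\textbf{Related works.}
We begin with upper bounds. \citet{chen2022} analyzed the Gaussian proximal sampler under a Poincar\'e inequality by running two heat flows simultaneously. \citet{he2024} adapted this method to stable noise, using an inequality of \citet{chafai2004} for the noise itself. For Gaussian noise, the corresponding maximal correlation bound also appears in \citet{klartag2024}, and \citet{chen2026} and \citet{andrieu2026} recently derived it from the law of total variance and a Cram\'er--Rao bound on a gradient. These last two works are the closest to our upper bound, and we use their outline. It rests on the operator description of Gibbs samplers in \citet{liu1994}.

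The fractional inequality calls for a bound on a non-local energy in place of the gradient, and Lemma~\ref{lem:bessel} provides it. That lemma is not a new inequality: it is a case of the first-order variance lower bound for Poisson functionals \citep{houdre1995,last2011}. We prove it from scratch with the projection of \citet{hoeffding1948}. We are not aware of an earlier application of it to the stable proximal sampler.

Turning to lower bounds, we follow \citet{he2024} in comparing the tail of the target with a moment of the chain, an idea due to \citet{hairer2010}. Our moment estimate for the diffusion is essentially theirs. Integration by parts is a standard way to bound moments of strongly log-concave densities; see \citet{chewi2026}. Our observation is that, in the present non-convex setting, it handles both halves of an iteration and the tail of the target. General lower bounds from drift conditions are developed by \citet{bresar2024} and \citet{bresar2025}.

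\section{Lower Bounds under the Gaussian Oracle}

Throughout, $\pi$ is the target density on $\R^d$ and $\TV(\mu,\pi)=\sup_A|\mu(A)-\pi(A)|$. For a random vector $W$, we write $\|W\|_p=(\E|W|^p)^{1/p}$. In this section $\pi\propto e^{-V}$.

\smallskip
\noindent\textbf{Langevin diffusion.} The continuous-time process is a solution of
\begin{equation}\label{eq:LD}\tag{LD}
\mathrm{d}X_t=-\nabla V(X_t)\dd t+\sqrt2\dd B_t .
\end{equation}

\noindent\textbf{Gaussian proximal sampler.} Given a step size $\eta>0$, the discrete-time process alternates the draws
\begin{equation}\label{eq:GPS}\tag{GPS}
y_k\sim\mathcal N(x_k,\eta I_d),\qquad
x_{k+1}\sim\text{the density proportional to }\exp\Big(-V(x)-\frac{|x-y_k|^2}{2\eta}\Big).
\end{equation}
One condition covers both processes.

\begin{assumption}\label{ass:V}
The potential $V$ is $C^1$, and for some $\nu>0$,
\[
0\le\langle x,\nabla V(x)\rangle\le\frac{(d+\nu)|x|^2}{1+|x|^2}\qquad\text{for all }x\in\R^d .
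\]
\end{assumption}

Each of Assumptions~2.1 and~2.2 of \citet{he2024}, which have parameters $\nu_2\ge\nu_1\ge0$, implies this one with $\nu=\nu_2$. (The value $\nu_2=0$ cannot occur, since $e^{-V}$ would not be integrable.) The main example is the generalized Cauchy density $\pi_\nu\propto(1+|x|^2)^{-(d+\nu)/2}$. The following theorem is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{ass:V} hold. Let $\mu$ be either the law of $X_t$ in \eqref{eq:LD}, or the law of $x_k$ in \eqref{eq:GPS}, in which case set $t=\eta k$. Write $x_0$ for the random starting point in both cases. For $\delta>0$, define
\[
\kappa_\delta=1\vee\frac{2}{d+\nu}\vee\frac{\nu(1+\delta)}{(d+\nu)\delta},\qquad
p=\kappa_\delta(d+\nu),\qquad
C_\delta=\frac{\E\big[(1+|x_0|^2)^{p/2}\big]^{2/p}}{d+\nu}.
\]
Then, with $c_\nu=(4+4\nu)^{-(1+\nu)^2}$,
\[
\min\big\{\TV(\mu,\pi),\,2\chi^2(\mu|\pi)\big\}\ \ge\ c_\nu\big(1\vee(C_\delta+\kappa_\delta t)\big)^{-\nu(1+\delta)/2}.
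\]
\end{theorem}

\begin{remark}\label{rem:compare}
Theorems~2.1 and~2.2 of \citet{he2024} state that $\TV(\mu,\pi)\ge C_{\nu_1,\nu_2}H$, where
\[
H=d^{(\nu_1-\nu_2)(1+\delta)/2}\,(C_\delta+\kappa_\delta t)^{-\nu_2(1+\delta)/2}
\]
with the same $\kappa_\delta$ and $C_\delta$. Theorem~\ref{thm:lower} gives $\TV(\mu,\pi)\ge c_{\nu_2}\min\{1,H\}$ in all cases. Whenever $C_\delta+\kappa_\delta t\ge1$, and in particular for $t\ge1$, it gives their bound without the loss of the power of $d$.

The truncation cannot be omitted. For $\pi=\pi_\nu$, $x_0=0$, $\delta=1$ and $t=1/d$, we have $H\to\infty$ as $d\to\infty$, whereas $\TV\le1$. The original proof also truncates, by replacing $t$ with $t\vee1$.
\end{remark}

\section{Upper Bounds under the Stable Oracle}

\noindent\textbf{Stable densities.} Fix $\alpha\in(0,2)$, and let $q_t$ be the density on $\R^d$ with characteristic function $e^{-t|\xi|^\alpha}$. It is positive, symmetric and continuous in $t>0$, and $q_s*q_t=q_{s+t}$. By \citet[Theorem~2.1]{blumenthal1960}, $|z|^{d+\alpha}q_1(z)$ tends to the constant $c_{d,\alpha}$ below as $|z|\to\infty$. Since $q_t(z)=t^{-d/\alpha}q_1(t^{-1/\alpha}z)$, this says that for $z\ne0$,
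\begin{equation}\label{eq:jump}
\lim_{t\downarrow0}\frac{q_t(z)}{t}=J(z):=\frac{c_{d,\alpha}}{|z|^{d+\alpha}},\qquad
c_{d,\alpha}=\frac{2^\alpha\,\Gamma((d+\alpha)/2)}{\Gamma(1/2)^{d}\,|\Gamma(-\alpha/2)|}.
\end{equation}

\noindent\textbf{Stable proximal sampler.} The algorithm of \citet{he2024} uses $q_\eta$ as its noise:
\begin{equation}\label{eq:SPS}\tag{SPS}
y_k\sim q_\eta(\,\cdot-x_k),\qquad
x_{k+1}\sim\text{the density proportional to }\pi(x)\,q_\eta(y_k-x).
\end{equation}

\subsection{The rate of convergence}

\begin{definition}[\citealp{wang2015}]
The density $\pi$ satisfies the $\alpha$-fractional Poincar\'e inequality ($\alpha$-FPI) with constant $C$ if
\[
\Var_\pi(h)\le C\,\cE(h),\qquad
\cE(h):=\iint\big(h(x+z)-h(x)\big)^2J(z)\dd z\,\pi(x)\dd x,
\]
for all $h\in L^2(\pi)$ with $\cE(h)<\infty$.\footnote{We apply the inequality only to convolutions of bounded functions with $q_\eta$. These are smooth and bounded with bounded derivatives, so it is enough to assume it for such functions.}
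\end{definition}

The normalization is that of \citet{he2024}. The next result, proved in Appendix~\ref{app:upper}, implies their Theorem~3.1, in which the exponent is $-k\eta/(C+\eta)$.

\begin{theorem}\label{thm:upper}
Let $\alpha\in(0,2)$, and let $\pi$ satisfy the $\alpha$-FPI with constant $C$. For every $\eta>0$ and every initial density $\rho_0$, the law $\rho_k$ of $x_k$ in \eqref{eq:SPS} satisfies
\[
\chi^2(\rho_k|\pi)\le\Big(1+\frac\eta C\Big)^{-2k}\chi^2(\rho_0|\pi)\le\exp\Big(-\frac{2k\eta}{C+\eta}\Big)\chi^2(\rho_0|\pi).
\]
\end{theorem}

\subsection{The Cauchy example}

We now run the two samplers on the same target from the same starting law. The proof is in Appendix~\ref{app:cauchy}.

\begin{corollary}\label{cor:separation}
Let $\pi=\pi_\nu$ with $\nu>0$, and let $x_0\sim\rho_0=\mathcal N(0,I_d)$.
\begin{enumerate}[label=(\arabic*),leftmargin=22pt]
\item For \eqref{eq:GPS}, an error of at most $\varepsilon$ in $\TV$ or in $\chi^2$ requires
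\[
(5+\eta k)\log(5+\eta k)\ge c'_\nu\,\varepsilon^{-2/\nu},
\]
where $c'_\nu>0$ depends only on $\nu$.
\item Let $\alpha\in(0,2)$ with $\alpha\le\nu$. Then $\pi_\nu$ satisfies the $\alpha$-FPI with a finite constant $C$, and $\chi^2(\rho_0|\pi_\nu)<\infty$. For \eqref{eq:SPS}, the $\chi^2$ error is at most $\varepsilon$ once
\[
k\ge\tfrac12(1+C/\eta)\log\big(\chi^2(\rho_0|\pi_\nu)/\varepsilon\big).
\]
\end{enumerate}
\end{corollary}

Thus the Gaussian sampler needs $\tilde\Omega(\eta^{-1}\varepsilon^{-2/\nu})$ iterations as $\varepsilon\to0$. In $\chi^2$-divergence, this improves on the order $\varepsilon^{-1/\nu}$ in Table~1 of \citet{he2024}.

\section{Overview of the Proofs}

\noindent\textbf{Lower bounds.} Both halves of a Gaussian iteration sample from a density proportional to $\exp(-\Phi(w)-|w-u|^2/2\eta)$, with $\Phi=0$ or $\Phi=V$. When we integrate by parts against a radial vector field, $\Phi$ appears only through $\langle w,\nabla\Phi(w)\rangle$. This term is nonnegative and can be dropped, so each half raises $\|\cdot\|_p^2$ by at most $2(d+p-2)\eta$. For the target, the same identity puts a constant amount of mass outside a radius of order $\sqrt d$, and a dilation turns this into a polynomial tail. Markov's inequality then gives an event that the chain has not yet filled.

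\smallskip
\noindent\textbf{Upper bounds.} Let $X\sim\pi$, and let $Y$ be $X$ plus stable noise. The variance of $g(Y)$ is the variance of $h(X)=\E[g(Y)\mid X]$ plus the variance due to the noise. Cut the noise into $n$ independent pieces. By Bessel's inequality, its variance is at least the sum of the contributions of the single pieces, and in the limit this sum is at least $\eta\,\cE(h)$. Applying the FPI to $h$ gives $\Var\,g(Y)\ge(1+\eta/C)\Var\,h(X)$, which is the required contraction.

\section{Discussion}

We have reproved both halves of the separation for the samplers with exact oracles. \citet{he2024} also study the implementation of the stable oracle, weak fractional Poincar\'e inequalities, and lower bounds for the stable sampler when $\alpha$ is too large. We do not revisit those results. Two points are left open here: (i) whether the logarithm in Corollary~\ref{cor:separation}(1) can be removed by an equally short argument, and (ii) whether the stable oracle satisfies a one-step moment bound as simple as \eqref{eq:half} below.

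\appendix

\section{Proofs for the Gaussian Oracle}\label{app:lower}

Let $W$ have density proportional to $e^{-\Psi}$ with $\Psi\in C^1$, and let $r\ge0$. Then
\begin{equation}\label{eq:ibp}
\E\big[|W|^r\langle W,\nabla\Psi(W)\rangle\big]=(d+r)\,\E|W|^r,
\end{equation}
provided both integrands are integrable. This is the divergence theorem for the field $|w|^r w\,e^{-\Psi(w)}$ on the ball of radius $R$. The boundary term $R\int_{|w|=R}|w|^re^{-\Psi}$ tends to zero along some sequence $R\to\infty$, because $\E|W|^r<\infty$.

We first apply \eqref{eq:ibp} to the target.

\begin{lemma}\label{lem:tail}
Under Assumption~\ref{ass:V}, with $a=d/(2\nu)$, we have $\displaystyle\pi(|x|^2\ge sa)\ge\frac{s^{-\nu/2}}{2(1+\nu)}$ for all $s\ge1$.
\end{lemma}

\begin{proof}
Let $X\sim\pi$. By \eqref{eq:ibp} with $r=0$ and the assumption, $d\le(d+\nu)\,\E\frac{|X|^2}{1+|X|^2}$, that is, $\E\frac1{1+|X|^2}\le\frac\nu{d+\nu}$. Markov's inequality gives
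\[
\pi(|x|^2\ge a)\ge1-\frac{(1+a)\nu}{d+\nu}=\frac{d}{2(d+\nu)}\ge\frac1{2(1+\nu)}.
\]
Since $\langle x,\nabla V(x)\rangle\le d+\nu$, we have $V(\lambda x)\le V(x)+(d+\nu)\log\lambda$ for $\lambda\ge1$. Hence $\pi(\lambda A)=\lambda^d\int_A\pi(\lambda x)\dd x\ge\lambda^{-\nu}\pi(A)$ for every Borel set $A$. Take $A=\{|x|^2\ge a\}$ and $\lambda=\sqrt s$.
\end{proof}

Next we apply it to the sampler.

\begin{lemma}\label{lem:moment}
Let Assumption~\ref{ass:V} hold, and let $p\ge2$ and $\|x_0\|_p<\infty$. Then \eqref{eq:GPS} and \eqref{eq:LD}, started at $x_0$, satisfy
\[
\|x_k\|_p^2\le\|x_0\|_p^2+4(d+p-2)\eta k,\qquad
\|X_t\|_p^2\le\|x_0\|_p^2+2(d+p-2)t .
\]
\end{lemma}

\begin{proof}
Fix $u\in\R^d$ and $\Phi\in\{0,V\}$. Let $W$ have density proportional to $e^{-\Psi}$, where $\Psi(w)=\Phi(w)+|w-u|^2/(2\eta)$. As $\langle w,\nabla\Phi(w)\rangle$ is bounded and nonnegative, $\Phi\ge\Phi(0)$, so $W$ has Gaussian tails and \eqref{eq:ibp} applies. Moreover,
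\[
\langle w,\nabla\Psi(w)\rangle\ge\frac{\langle w,w-u\rangle}{\eta}\ge\frac{|w|^2-|u|^2}{2\eta}.
\]
With $r=p-2$, \eqref{eq:ibp} gives $\E|W|^p\le\big(|u|^2+2(d+p-2)\eta\big)\,\E|W|^{p-2}$. Since $\E|W|^{p-2}\le\|W\|_p^{p-2}$,
\begin{equation}\label{eq:half}
\|W\|_p^2\le|u|^2+2(d+p-2)\eta .
\end{equation}
If the center $u$ is random, we condition on it and use the triangle inequality in $L^{p/2}$ to get \eqref{eq:half} with $\|u\|_p^2$ in place of $|u|^2$. An iteration of \eqref{eq:GPS} is one such draw with $\Phi=0$ followed by one with $\Phi=V$. This proves the first bound.

For the diffusion, the generator maps $|x|^p$ to $p|x|^{p-2}\big(d+p-2-\langle x,\nabla V(x)\rangle\big)\le p(d+p-2)|x|^{p-2}$. Let $\tau_n=\inf\{t:|X_t|\ge n\}$ and $m(t)=n^{-1}+\E|X_{t\wedge\tau_n}|^p$. By It\^o's formula and Jensen's inequality, $m$ is absolutely continuous with $m'\le p(d+p-2)m^{1-2/p}$. Thus $(m^{2/p})'\le2(d+p-2)$. Integrate, let $n\to\infty$, and use Fatou's lemma.
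\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $C_\delta<\infty$. Set
\[
D=1\vee(C_\delta+\kappa_\delta t),\qquad \ell=4(1+\nu),\qquad b=\ell^{-(1+\nu)^2}D^{-\nu(1+\delta)/2},
\]
so that $b$ is the claimed bound. By definition, $p\ge2$, $p\ge d+\nu\ge1+\nu$ and $\delta p\ge\nu(1+\delta)$. Let $W\sim\mu$. Since $d+p-2\le2p=2\kappa_\delta(d+\nu)$, Lemma~\ref{lem:moment} gives
\[
\|W\|_p^2\le(d+\nu)(C_\delta+8\kappa_\delta t)\le8(1+\nu)\,d\,D\le\ell^2aD .
\]
Take $s=\ell^{2(2+\nu)}D^{1+\delta}$ and $A=\{|x|^2\ge sa\}$. Markov's inequality and Lemma~\ref{lem:tail} give, respectively,
\[
\mu(A)\le\Big(\frac{\ell^2D}{s}\Big)^{p/2}=\ell^{-(1+\nu)p}D^{-\delta p/2}\le b,
\qquad
\pi(A)\ge\frac2\ell\,s^{-\nu/2}=2b .
\]
Therefore $\TV(\mu,\pi)\ge b$. By Cauchy--Schwarz, $\chi^2(\mu|\pi)\ge(\pi(A)-\mu(A))^2/\pi(A)\ge\pi(A)/4\ge b/2$.
\end{proof}

\section{Proofs for the Stable Oracle}

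\subsection{Contraction under the FPI}\label{app:upper}

\begin{lemma}\label{lem:bessel}
Let $g$ be bounded and measurable, let $Z\sim q_\eta$, and let $h(x)=\E g(x+Z)$. For every $x\in\R^d$,
\[
\Var\,g(x+Z)\ge\eta\int\big(h(x+z)-h(x)\big)^2J(z)\dd z .
\]
\end{lemma}

\begin{proof}
For $n\ge2$, realize $Z$ as a sum $\xi_1+\dots+\xi_n$ of independent vectors with density $q_{\eta/n}$. Put $h_n=g*q_{\eta-\eta/n}$ and
\[
F=g(x+Z)-h(x),\qquad F_i=\E[F\mid\xi_i]=h_n(x+\xi_i)-h(x).
\]
The $F_i$ are independent and centered, and $\E[FF_i]=\E F_i^2$. Expanding $\E(F-\sum_iF_i)^2\ge0$ gives Bessel's inequality
\[
\Var\,g(x+Z)=\E F^2\ge n\,\E F_1^2=\int\big(h_n(x+z)-h(x)\big)^2\,n\,q_{\eta/n}(z)\dd z .
\]
As $n\to\infty$, we have $h_n\to h$ pointwise by Scheff\'e's lemma, and $n\,q_{\eta/n}(z)\to\eta J(z)$ for $z\neq0$ by \eqref{eq:jump}. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
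Norms and inner products are those of $L^2(\pi)$. Let $X\sim\pi$ and $Y=X+Z$, with $Z\sim q_\eta$ independent of $X$. The transition operator $K$ of \eqref{eq:SPS} is given by
\[
Kf(x)=\E g(x+Z),\qquad\text{where }g(y)=\E[f(X)\mid Y=y].
\]
As a conditional expectation followed by its adjoint, $K$ is a self-adjoint contraction. It preserves means, and $\langle f,Kf\rangle=\E g(Y)^2$.

Let $f$ be bounded with mean zero, and put $h=Kf$. Then $g$ is bounded, and $g(Y)$ and $h(X)$ are centered. The law of total variance, Lemma~\ref{lem:bessel} (which also shows $\cE(h)<\infty$) and the FPI give
\[
\|f\|\,\|h\|\ge\langle f,h\rangle=\|h\|^2+\E\,\Var\big(g(Y)\mid X\big)\ge\|h\|^2+\eta\,\cE(h)\ge\Big(1+\frac\eta C\Big)\|h\|^2 .
\]
So $\|Kf\|\le(1+\eta/C)^{-1}\|f\|$. By density, this holds for all $f\in L^2(\pi)$ with mean zero.

We may assume $\chi^2(\rho_0|\pi)<\infty$. Self-adjointness gives $\rho_k/\pi-1=K^k(\rho_0/\pi-1)$, and the squared norm of this function is $\chi^2(\rho_k|\pi)$. This proves the first inequality. The second follows from $\log(1+\eta/C)\ge\eta/(C+\eta)$.
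\end{proof}

\subsection{Proof for the Cauchy example}\label{app:cauchy}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
(1) Inequality \eqref{eq:half}, with $\Phi=0$, $u=0$ and $\eta=1$, gives $\|x_0\|_p^2\le4p$. Hence $C_\delta\le(1+4p)/(d+\nu)\le5\kappa_\delta$. Also $\kappa_\delta\le2+1/\delta$. Put $T=5+\eta k$ and choose $\delta=1/\log T$. Then
\[
D=1\vee(C_\delta+\kappa_\delta\eta k)\le T(2+\log T)\le\min\{T^2,\,3T\log T\},
\]
so $D^{1+\delta}\le3e^2\,T\log T$. The claim follows from Theorem~\ref{thm:lower}.

(2) The FPI for $\pi_\nu$ is due to \citet{wang2015}; we include a proof, with a crude constant, for completeness. Write $\pi(x)=N^{-1}(1+|x|^2)^{-(d+\nu)/2}$. Since $\alpha\le\nu$,
\[
|x-y|^{d+\alpha}\le2^{d+\alpha}\max\{|x|,|y|\}^{d+\alpha}\le\frac{2^{d+\alpha}}{N}\Big(\frac1{\pi(x)}+\frac1{\pi(y)}\Big).
\]
Thus $\pi(x)\pi(y)\le C\,\big(\pi(x)+\pi(y)\big)J(x-y)$ with $C=2^{d+\alpha}/(Nc_{d,\alpha})$. Multiplying by $\frac12(h(x)-h(y))^2$ and integrating gives $\Var_\pi(h)\le C\,\cE(h)$. Finally, $\rho_0/\pi$ is bounded, so $\chi^2(\rho_0|\pi)<\infty$, and Theorem~\ref{thm:upper} applies.
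\end{proof}

\end{document}
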